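# An elementary proof of Wang's Bernstein theorem in higher codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** M.-T. Wang proved that a uniformly area-decreasing entire minimal graph of bounded slope is a plane, in every dimension and codimension. We give a complete proof that uses only a Taylor expansion, one integration by parts, and the Poincaré inequality on the Euclidean unit ball. It needs no tangent cones, compactness theorems, regularity theory, maximum principle, Harnack inequality or Simons identity.

## 1. Introduction

Let $f:\mathbb R^n\to\mathbb R^m$ be smooth, with graph $\Sigma\subset\mathbb R^{n+m}$. Write $A$ for the second fundamental form of $\Sigma$, $H$ for its mean curvature vector and $\Delta$ for its Laplacian. Let $\lambda_1,\dots,\lambda_n\ge0$ be the singular values of $Df$. The area element of $\Sigma$ is $v\,dx$, where
$$v=\sqrt{\det(I+Df^TDf)}=\prod_i\sqrt{1+\lambda_i^2}.$$

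**Theorem 1** (Wang [W, Theorem A]). *Suppose that $\Sigma$ is minimal, that $v$ is bounded, and that for some $\delta>0$ we have $\lambda_i\lambda_j\le1-\delta$ whenever $i\ne j$. Then $f$ is affine.*

In Wang's notation $*\Omega_1=1/v$, so boundedness of $v$ is his hypothesis $*\Omega_1\ge K>0$.

### Earlier results and proofs

For $m=1$ this is Moser's theorem [Mos], a consequence of his Harnack inequality. Ecker and Huisken [EH] proved a stronger codimension-one result using Simons' identity. In higher codimension, bounded slope alone is not enough, as Lawson and Osserman's example [LO] indicates. Theorem 1 extends results of Hildebrandt–Jost–Widman [HJW], Fischer-Colbrie [FC] and Jost–Xin [JX]. See [Moo] for a survey.

Three methods have been used for theorems of this kind.

* **Blow-down.** Wang shows that $\Delta\log v\ge\delta|A|^2$. He then passes to a minimal cone at infinity, applies the maximum principle there, and finishes with Allard's regularity theorem [A]. The cone is a priori only Lipschitz, so a complete argument must also handle its singularities, usually by dimension reduction. Using geometric measure theory, Ding, Jost and Xin [DJX] treat the larger range $\lambda_i\lambda_j\le\Lambda<\sqrt2$ and also obtain results without a slope bound.
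* **Harmonic map regularity.** Jost, Xin and Yang [JXY] prove flatness when $\sup v<3$. They avoid Allard's theorem by using the iteration of [HJW], a telescoping argument and a procedure that shrinks the Gauss image.
* **Curvature estimates.** Xin and Yang [XY] use Simons' inequality and estimates of Schoen–Simon–Yau and Ecker–Huisken type, under other restrictions on the Gauss image.

### What is new

The contribution of this paper is the proof. We obtain Theorem 1 from the inequality $\Delta\log v\ge\delta|A|^2$, which we derive from scratch in §2, and the following proposition.

**Proposition 2.** *Suppose that $\Sigma$ is minimal, that $v$ is bounded, and that some bounded $w\in C^2(\Sigma)$ satisfies $\Delta w\ge\varepsilon|A|^2$ for a constant $\varepsilon>0$. Then $f$ is affine.*

It is known that a strongly subharmonic function of the Gauss map leads to a Bernstein theorem through blow-down and Allard's theorem; see the introduction of [JXY]. We replace all of that machinery by one elementary estimate, (7) below. It bounds the area ratio of $\Sigma$ at radius $r$ in terms of the scale-invariant $L^2$ norm of $D^2f$. No limit surface is formed, so no question of regularity arises. I have not found this proof in the literature.

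Several ingredients are classical. Formula (6) is a smooth form of the mean value formula of Michael and Simon [MS]. Using a bounded subharmonic function to find a scale of small energy, and then applying the Poincaré inequality, is an idea from harmonic map theory [GH, JXY]. Deducing flatness from equality in the monotonicity formula goes back to Fleming [Fl].

The only analytic inequality we quote is the Poincaré inequality on the unit ball $B\subset\mathbb R^n$:
$$\|\psi\|_{L^2(B)}\le C_n\|D\psi\|_{L^2(B)}\qquad\text{for }\psi\in C^1(\overline B)\text{ with }\int_B\psi=0. \tag{P}$$

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 shows that the same argument gives Wang's Theorem B, his extension to parallel mean curvature, and the range $\Lambda<\sqrt2$.

## 2. The Laplacian of $\log v$

Fix $p\in\Sigma$. The singular value decomposition of $Df$ at the corresponding point gives orthonormal bases $(a_i)$ of $\mathbb R^n$ and $(b_\alpha)$ of $\mathbb R^m$ with $Df\,a_i=\lambda_ib_i$. Here $\lambda_i=0$ for $i>\min(n,m)$, and terms containing such a factor are omitted. In this section the $\lambda_i$ are constants, namely the singular values at $p$. The vectors
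$$e_i=\frac{a_i+\lambda_ib_i}{\sqrt{1+\lambda_i^2}},\qquad \nu_\alpha=\frac{b_\alpha-\lambda_\alpha a_\alpha}{\sqrt{1+\lambda_\alpha^2}}$$
form orthonormal bases of the tangent and normal spaces at $p$. The projection $\pi:\mathbb R^{n+m}\to\mathbb R^n$ satisfies $\pi\nu_\alpha=-\lambda_\alpha\,\pi e_\alpha$.

Near $p$, write $\Sigma$ as a graph over its tangent plane:
$$Y(y)=p+\sum_iy_ie_i+\sum_\alpha u^\alpha(y)\,\nu_\alpha,\qquad u(0)=0,\quad Du(0)=0.$$
Subscripts on $u$ denote derivatives. The components of $A$ at $p$ are $h_{\alpha ij}=u^\alpha_{ij}(0)$. The metric is $g=I+Du^TDu=I+O(|y|^2)$, so at $p$ the operator $\Delta$ equals the Euclidean Laplacian $\Delta_y$.

The fields $N_\alpha=\nu_\alpha-\sum_iu^\alpha_ie_i$ are normal to $\Sigma$, and
$$H\cdot N_\alpha=\sum_{i,j}g^{ij}u^\alpha_{ij}=\Delta_yu^\alpha+O(|y|^2).$$
Since $H=0$, differentiating at $0$ gives
$$\Delta_yu^\alpha_i(0)=0. \tag{1}$$

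Next, $v=\sqrt{\det g}\,/\,|\det D(\pi Y)|$, and
$$\pi Y=\pi p+\sum_i(y_i-\lambda_iu^i)\,\pi e_i .$$
Using $\log\det(I+S)=\operatorname{tr}S-\frac12\operatorname{tr}S^2+O(|S|^3)$, we obtain
$$
\begin{aligned}
\log v-\log v(p)&=\tfrac12\log\det(I+Du^TDu)-\log\det(\delta_{ij}-\lambda_iu^i_j)\\
&=\tfrac12\sum_{\alpha,i}(u^\alpha_i)^2+\sum_i\lambda_iu^i_i+\tfrac12\sum_{i,j}\lambda_i\lambda_ju^i_ju^j_i+O(|y|^3).
\end{aligned}
$$
Apply $\Delta_y$ at $0$. The remainder is smooth and $O(|y|^3)$, so it contributes nothing. By (1), neither does $\sum_i\lambda_iu^i_i$. What is left is Wang's formula:
$$\Delta\log v=|A|^2+\sum_{i,j,k}\lambda_i\lambda_j\,h_{ijk}h_{jik}. \tag{2}$$

Now assume the hypotheses of Theorem 1, taking $\delta\le1$ without loss of generality. The terms of the sum with $i=j$ are nonnegative. Each term with $i\ne j$ is at least $-\frac{1-\delta}2(h_{ijk}^2+h_{jik}^2)$. Hence
$$\Delta\log v\ge\delta|A|^2. \tag{3}$$
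Thus Theorem 1 follows from Proposition 2 with $w=\log v$.

## 3. Proof of Proposition 2

Translate so that $f(0)=0$, and add a constant to $w$ so that $w\ge0$. Let $V=\sup v$. Positive constants $c,C$ depend only on $n,m,V,\varepsilon$ and $\sup w$.

Let $X=(x,f(x))$ be the position vector, with tangential and normal parts $X^\top$ and $X^\perp$. Since $1+\lambda_i^2\le V^2$,
$$\|Df\|_{\rm op}\le V,\qquad |X|\le V|x|,\qquad |D^2f|\le C|A|. \tag{4}$$
For the last inequality, note that $\partial_i\partial_jf^\alpha=A(\partial_iX,\partial_jX)\cdot N$, where the normal vector $N$ is the gradient of $(x,z)\mapsto z^\alpha-f^\alpha(x)$. Each of $\partial_iX$, $\partial_jX$ and $N$ has length at most $V$.

For $r>0$ and $\varphi\in C^2(\Sigma)$, put
$$\eta=\Big(1-\frac{|X|^2}{r^2}\Big)_+,\qquad M_\varphi(r)=r^{-n}\int_\Sigma\varphi\,\eta^2,\qquad E(r)=r^{2-n}\int_{|x|<r}|D^2f|^2\,dx .$$
On $\Sigma$ we have $\nabla|X|^2=2X^\top$ and, by minimality, $\Delta|X|^2=2n$. Therefore
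$$
\begin{aligned}
\frac{r^2}6\,\Delta(\eta^3)&=-n\eta^2+4\eta\,\frac{|X^\top|^2}{r^2},\\
r^{n+1}\,\partial_r(r^{-n}\eta^2)&=-n\eta^2+4\eta\,\frac{|X|^2}{r^2}.
\end{aligned}\tag{5}
$$
Subtract the first line from the second, multiply by $\varphi$, and integrate over $\Sigma$. The function $\eta^3$ is $C^2$ with compact support, so integration by parts gives
$$rM_\varphi'(r)=\frac{r^{2-n}}6\int_\Sigma\eta^3\,\Delta\varphi+4r^{-n-2}\int_\Sigma\varphi\,\eta\,|X^\perp|^2. \tag{6}$$
We use this formula twice, with $\varphi=w$ and with $\varphi=1$.

### Step 1. $\liminf_{r\to\infty}E(r)=0$.

If $|x|<r/(2V)$, then $\eta\ge3/4$ by (4). Since $w\ge0$, $v\ge1$ and $\Delta w\ge c|D^2f|^2$, formula (6) gives
$$rM_w'(r)\ge c\,E\Big(\frac r{2V}\Big).$$
If the lower limit were positive, $M_w(r)$ would grow at least logarithmically. But $\eta$ vanishes where $|x|\ge r$, so $M_w(r)\le V|B|\sup w$ for all $r$.

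### Step 2. The area estimate.

Let $\kappa=\int_B(1-|x|^2)^2\,dx$. We claim that for every $r>0$,
$$M_1(r)\le\kappa+C\sqrt{E(r)}. \tag{7}$$

For $\psi\in C^1(\overline B,\mathbb R^m)$, define the weighted area
$$F(\psi)=\int_B\big(1-|x|^2-|\psi|^2\big)_+^2\,\sqrt{\det(I+D\psi^TD\psi)}\;dx .$$
Put $f_r(x)=f(rx)/r$. A change of variables gives
$$M_1(r)=F(f_r),\qquad E(r)=\|D^2f_r\|_{L^2(B)}^2 .$$

Suppose $\ell$ is affine and its graph lies at distance $d$ from the origin. Integrating in orthonormal coordinates on that graph, centred at its point nearest the origin, gives
$$F(\ell)=\int_{\mathbb R^n}(1-d^2-|y|^2)_+^2\,dy\le\kappa,\qquad\text{with equality if }d=0. \tag{8}$$

Choose the affine map $\ell$ for which both $Df_r-D\ell$ and $f_r-\ell$ have mean zero on $B$. Applying (P) to the components of each,
$$\|f_r-\ell\|_{L^2(B)}+\|Df_r-D\ell\|_{L^2(B)}\le C\sqrt{E(r)} .$$
Both $Df_r$ and its mean $D\ell$ have operator norm at most $V$. The integrand of $F$ is a Lipschitz function of $(\psi,D\psi)$ on $\mathbb R^m\times\{\|P\|_{\rm op}\le V\}$, uniformly in $x$. Hence, by the Cauchy–Schwarz inequality,
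$$F(f_r)\le F(\ell)+C\int_B\big(|f_r-\ell|+|Df_r-D\ell|\big)\,dx\le\kappa+C\sqrt{E(r)}.$$
This proves (7).

### Step 3. Conclusion.

By (6) with $\varphi=1$,
$$M_1'(r)=4r^{-n-3}\int_\Sigma\eta\,|X^\perp|^2\ge0 .$$
As $r\to0$, the maps $f_r$ converge in $C^1(\overline B)$ to $x\mapsto Df(0)x$, so $M_1(r)\to\kappa$ by (8). Steps 1 and 2 give $\liminf_{r\to\infty}M_1(r)\le\kappa$. The nondecreasing function $M_1$ is therefore constant, and so $X^\perp\equiv0$.

Thus $(x,f(x))$ is tangent to $\Sigma$ at every point, which means that $f(x)=Df(x)x$. It follows that
$$\partial_rf_r(x)=r^{-2}\big(Df(rx)\,rx-f(rx)\big)=0 .$$
Hence $f(x)=f_1(x)=\lim_{r\to0}f_r(x)=Df(0)x$. This proves Proposition 2 and Theorem 1. ∎

## 4. Further statements covered by the same proof

Throughout this section $v$ is assumed bounded.

**Wang's Theorem B.** The condition in [W, Theorem B] is that the right side of (2), viewed as a quadratic form on trace-free symmetric tensors $h$, is at least $\varepsilon|h|^2$ for a fixed $\varepsilon>0$. On a minimal graph this gives $\Delta\log v\ge\varepsilon|A|^2$. Proposition 2 then shows that $f$ is affine.

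**Parallel mean curvature.** Wang remarks that Theorem 1 remains true if $H$ is only assumed parallel in the normal bundle. In that case, in the notation of §2, both $\partial_iH$ and $\partial_iN_\alpha$ are tangent at $p$. So $\partial_i(H\cdot N_\alpha)(0)=0$, and (1), (2) and (3) still hold.

The length $|H|$ is constant, and $|H|^2\le n|A|^2$. Normalize $f(0)=0$ and take $\eta$ as in §3. Since $\Delta|X|^2=2n+2X\cdot H$, we have $|\Delta(\eta^3)|\le C/r$ for $r\ge1$, where $C$ may now depend on $|H|$. Therefore
$$c|H|^2r^n\le\int_\Sigma\eta^3\,\Delta\log v=\int_\Sigma\log v\;\Delta(\eta^3)\le Cr^{n-1}.$$
Letting $r\to\infty$ gives $H=0$, and Theorem 1 applies.

**The range $\lambda_i\lambda_j\le\Lambda<\sqrt2$ for $i\ne j$.** Strong subharmonicity of $\log v$ in this range is known [DJX]. Here is a short verification. Discard the nonnegative terms with $i=j$ from the sum in (2), set $h_{\alpha jk}=0$ for $\alpha>m$, and group the remaining terms as follows.

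* The terms with $k\in\{i,j\}$ contribute, for each ordered pair $i\ne j$,
$$2\lambda_i\lambda_jh_{iij}h_{jii}\ge-\frac\Lambda{\sqrt2}\big(2h_{iij}^2+h_{jii}^2\big).$$
* For each set of three distinct indices $\{i,j,k\}$, put $a=h_{ijk}$, $b=h_{jki}$ and $c=h_{kij}$. Two of these numbers have nonnegative product, say $bc\ge0$. The contribution is
$$2(\lambda_i\lambda_jab+\lambda_j\lambda_kbc+\lambda_k\lambda_ica)\ge-2\Lambda|a|(|b|+|c|)\ge-\frac\Lambda{\sqrt2}\big(2a^2+2b^2+2c^2\big).$$

The sums of squares on the right are disjoint parts of $|A|^2$. Hence $\Delta\log v\ge(1-\Lambda/\sqrt2)|A|^2$. By Proposition 2, Theorem 1 holds with $1-\delta$ replaced by any $\Lambda<\sqrt2$. In particular, it holds with $\delta=0$.
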